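\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem*{mainthma}{Main Theorem A}
\newtheorem*{mainthmb}{Main Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}

\title{Equivariant Hilbert Schemes and the Stretching of Lattice Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a cyclic group of order $n$ act on $\Aff^2$ with coprime weights $a,b$. Bejleri and Zaimi proved that the equivariant Hilbert scheme of $r$ points has Betti numbers that are eventually periodic in $n$ if $ab>0$, and Euler characteristic that is eventually quasipolynomial in $n$ if $ab<0$. We derive both theorems from one elementary lemma on stretching the boundary path of a Young diagram. For $ab<0$ the argument also gives quasipolynomiality of every Betti number, in the range $n>r|ab|$.
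\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite group $G\subset GL_2$, the \emph{equivariant Hilbert scheme} $\Hilb^r[\Aff^2/G]$ parametrizes the $G$-invariant ideals $I\subset\CC[x,y]$ whose quotient is isomorphic to $r$ copies of the regular representation. Bejleri and Zaimi \cite{BZ} found two patterns in its topology when $G$ is cyclic with fixed weights and growing order. Which pattern occurs depends on the signs of the weights, and they treated the two cases by different combinatorial arguments.

In this note a single construction handles both. We shade a periodic family of parallel strips in the plane, and widen them. If the boundary of a Young diagram crosses the strips in the same pattern as the coordinate axes do, it stretches into the boundary of another diagram, which indexes a cell of the same dimension for a larger group. Each theorem then comes down to locating suitable strips.

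\subsection{Statement of main results}

Throughout, $r$ is a positive integer, $a,b$ are nonzero coprime integers, and $N=|ab|$. Let $G_{a,b;n}$ be the group generated by $\operatorname{diag}(\zeta^a,\zeta^b)$, with $\zeta$ a primitive $n$th root of unity, and put $H^r_{a,b;n}=\Hilb^r[\Aff^2/G_{a,b;n}]$. Negating both weights gives the same group, so we assume $a>0$. We write $b_i$ and $\chi_c$ for compactly supported Betti numbers and Euler characteristic.

\begin{mainthma}
Suppose $ab>0$ and $n>rab$. Then $H^r_{a,b;n}$ and $H^r_{a,b;n+ab}$ have the same Betti numbers $b_i$, and the same class in the Grothendieck ring of varieties.
\end{mainthma}

\begin{mainthmb}
Suppose $ab<0$. In the range $n>r|ab|$, each $b_i(H^r_{a,b;n})$, and also $\chi_c(H^r_{a,b;n})$, is a quasipolynomial in $n$ of period $|ab|$. That is, it agrees with a polynomial on each residue class modulo $|ab|$.
\end{mainthmb}

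These contain Main Theorems A and B and Theorem 1.1 of \cite{BZ}, where the second statement is proved for $\chi_c$ and $n\gg0$. The extension to Betti numbers and the bound $n>r|ab|$ are announced without proof in \cite[Remark 1.1]{BZ}. That remark also predicts the degree of the quasipolynomial, which we do not discuss. All references to \cite{BZ} are to the arXiv version of December 2015.

\subsection{Background and motivation}

A case of the periodicity was first observed by Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GZLMH}. The only earlier proofs of the general theorems known to us are those of \cite{BZ}. For $ab>0$, Bejleri and Zaimi split the color classes of a diagram in two, compare different classes by injections, show that the splittings are unique and compatible, and then insert boxes. For $ab<0$, they reduce to $\gcd(n,ab)=1$ by the Chevalley--Shephard--Todd theorem, expand boxes into rectangles, and insert empty runners into an abacus using the theory of cores and quotients.

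Our proof needs no comparison of color classes, no coprimality reduction and no theory of cores. It does keep several ideas from \cite{BZ}: the passage to balanced partitions, the insertion of $|ab|$ new colors, the pigeonhole argument on the diagonal $ai+bj=rab$, and the final count by binomial coefficients. A variant of the factor $\Phi$ below also appears there, and for $ab<0$ our ``columns'' encode the runners of their abacus (for abaci, see \cite[\S2.7]{JK}). Labeling the boundary path by a linear form, and reading arm and leg statistics from the labels, is a technique of Loehr and Warrington \cite{LW}, extended to congruence conditions by Vidalis \cite{V}. Our contribution is the stretching lemma (Lemma \ref{lem:stretch}), valid for both signs and all $n$, and the short deduction of the two theorems from it.

\subsection{Balanced partitions}

We regard a partition $\lambda$ as a finite order ideal in $\ZZ_{\ge0}^2$, drawing the box $(i,j)$ as the unit square with lower left corner $(i,j)$. The \emph{level} of a point of the plane is
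\[
w(X,Y)=aX+bY,
\]
and the \emph{color} of the box $(i,j)$ is $w(i,j)$ modulo $n$. As in \cite{BZ}, let $B^r_{a,b;n}$ be the set of \emph{balanced} partitions, those with exactly $r$ boxes of each color.

The \emph{boundary path} $\partial\lambda$ comes down the vertical axis, follows the rim of $\lambda$ by unit edges heading east or south, and leaves along the horizontal axis. The words ``before'' and ``after'' refer to this orientation. A \emph{side} is a maximal straight part of the path.

\begin{defn}\label{def:beta}
The \emph{Betti statistic} $\beta_n(\lambda)$ is the number of pairs $(P,Q)$ of lattice points on $\partial\lambda$, with $P$ strictly before $Q$ and $w(P)\equiv w(Q)\pmod n$, such that either
\begin{enumerate}
\item[(I)] the path leaves $P$ horizontally and leaves $Q$ vertically, or
\item[(II)] $P$ is the top endpoint of a vertical side containing $Q$.
\end{enumerate}
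\end{defn}

This is the statistic of \cite{BZ}, expressed in terms of the path. The next proposition is a standard consequence of the Bia{\l}ynicki-Birula theorem, and we give its proof in Section \ref{sec:BB}.

\begin{prop}\label{prop:cells}
The variety $H^r_{a,b;n}$ is paved by affine spaces $\Aff^{\beta_n(\lambda)}$, one for each $\lambda\in B^r_{a,b;n}$. Hence $b_i(H^r_{a,b;n})$ counts the $\lambda$ with $2\beta_n(\lambda)=i$, and the class of $H^r_{a,b;n}$ in the Grothendieck ring is $\sum_\lambda[\Aff^1]^{\beta_n(\lambda)}$.
\end{prop}

Main Theorems A and B therefore follow from the two statements below.

\begin{thm}\label{thm:A}
If $b>0$ and $n>rN$, there is a bijection $B^r_{a,b;n}\to B^r_{a,b;n+N}$ carrying $\beta_n$ to $\beta_{n+N}$.
\end{thm}

\begin{thm}\label{thm:B}
If $b<0$, then for $n>rN$ in a fixed residue class modulo $N$, the sum $\sum_{\lambda\in B^r_{a,b;n}}z^{\beta_n(\lambda)}$ is a polynomial in $n$ with coefficients in $\QQ[z]$.
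\end{thm}

\section{The Bia{\l}ynicki-Birula stratification}\label{sec:BB}

We use three classical results.
\begin{enumerate}
\item The scheme $\Hilb^d(\Aff^2)$ is smooth and quasiprojective, and the Hilbert--Chow morphism to $\Sym^d\Aff^2$ is proper \cite{F}.
\item The points of $\Hilb^d(\Aff^2)$ fixed by the diagonal torus $T=(\CC^*)^2$ are the monomial ideals $I_\lambda$, where $|\lambda|=d$ and the boxes of $\lambda$ index the monomials outside $I_\lambda$. The tangent weights at $I_\lambda$ are
\[
(A+1,-L)\quad\text{and}\quad(-A,L+1),
\]
one pair for each box of $\lambda$. Here $A$ and $L$ count the boxes to its right in its row and above it in its column (\cite{ES}; see also \cite[Proposition 2.4]{H}).
\item Let $\CC^*$ act on a smooth quasiprojective variety with finitely many fixed points, so that every point has a limit as $\tau\to0$. Then the attracting sets form a paving by affine spaces. The dimension of each is the number of positive tangent weights at its fixed point (\cite{BB1,BB2}; for the quasiprojective case see \cite[Lemma B.2]{BBS}).
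\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
Put $G=G_{a,b;n}\subset T$. The scheme $H=H^r_{a,b;n}$ is open and closed in the fixed locus $\Hilb^{rn}(\Aff^2)^G$. So it is smooth and $T$-stable, and its tangent spaces are the $G$-invariant parts of those of $\Hilb^{rn}(\Aff^2)$. It contains $I_\lambda$ exactly when $\lambda\in B^r_{a,b;n}$.

Let $\CC^*$ act through $(\tau^{p_1},\tau^{p_2})$, with $p_1\gg p_2>0$ chosen so that its fixed points are those of $T$. This action contracts $\Sym^{rn}\Aff^2$ to a point, so limits exist by (1), and (3) applies to $H$. A weight in (2) is $G$-invariant when its level is divisible by $n$. The weight $(A+1,-L)$ is always positive, while $(-A,L+1)$ is positive exactly when $A=0$.

Assign to a box the edge on top of its column and the edge at the end of its row. This is a bijection from boxes to pairs consisting of a horizontal edge of $\partial\lambda$ and a later vertical edge. If $P,Q$ are the initial points of the two edges, then $Q-P=(A+1,-L)$. If $P,Q$ are their terminal points, then $P-Q=(-A,L+1)$, and $A=0$ is condition (II). Thus there are $\beta_n(\lambda)$ positive invariant weights.
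\end{proof}

\section{Stretching boundary paths}

\subsection{A criterion for balance}

Say that an edge \emph{covers} the integer $x$ if it contains a point of level $x+\frac12$. Let $h_\lambda(x)$ be the number of horizontal edges of $\partial\lambda$ covering $x$, and compare with the empty partition:
\[
e_\lambda(x)=h_\emptyset(x)-h_\lambda(x)=\one_{x\ge0}-h_\lambda(x).
\]
The \emph{columns} of $\lambda$ modulo $n$ are the Laurent polynomials
\[
E_c(u)=\sum_{m\in\ZZ}e_\lambda(mn+c)\,u^m,\qquad 0\le c<n.
\]
Finally, put
\[
\Phi(q)=\frac{(1-q^a)(1-q^b)}{1-q}\in\ZZ[q^{\pm1}].
\]
Since $a$ and $b$ are coprime, the roots of $\Phi$ are distinct $N$th roots of unity. Hence $\Phi$ divides $1-q^N$ in $\ZZ[q^{\pm1}]$.

\begin{lemma}\label{lem:balance}
A partition lies in $B^r_{a,b;n}$ if and only if each of its columns factors as $E_c(u)=(1-u)F_c(u)$ with $F_c\in\ZZ[u^{\pm1}]$, and
\begin{equation}\label{eq:balance}
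\sum_{c=0}^{n-1}q^cF_c(q^n)\equiv r\,\frac{\Phi(q)}{1-q}\pmod{\Phi(q)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W(q)=\sum_{(i,j)\in\lambda}q^{ai+bj}$, and let $d_i$ be the number of boxes of $\lambda$ with first coordinate $i$. The horizontal edge starting at $(i,d_i)$ covers $a$ consecutive integers, beginning with $ai+bd_i$. Therefore
\[
E(q):=\sum_x e_\lambda(x)q^x=\frac{1-q^a}{1-q}\sum_{i\ge0}\bigl(q^{ai}-q^{ai+bd_i}\bigr)=\Phi(q)W(q).
\]
Balance means that $W\equiv r\frac{1-q^n}{1-q}$ modulo $1-q^n$. Multiplying by $\Phi/(1-q^n)$ turns this into the equivalent condition
\[
\frac{E(q)}{1-q^n}-r\,\frac{\Phi(q)}{1-q}\in\Phi(q)\,\ZZ[q^{\pm1}].
\]
As $\Phi/(1-q)$ is a Laurent polynomial, the condition forces $1-q^n$ to divide $E(q)=\sum_cq^cE_c(q^n)$. This happens exactly when every $E_c(1)=0$, and the quotient is then the left side of \eqref{eq:balance}.
\end{proof}

\subsection{Windows}

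Given integers $0\le k<l\le n$, consider the open strips
\[
\Sigma_m=\{k+mn<w<l+mn\},\qquad m\in\ZZ.
\]
Call the connected components of $\partial\lambda\cap\bigcup_m\Sigma_m$ \emph{crossings}.

\begin{defn}
The interval $(k,l)$ is a \emph{window} of $\lambda$ modulo $n$ if all crossings are straight and follow the same pattern as for the empty partition. Explicitly, in order along the path they are:
\begin{itemize}
\item one vertical crossing of each of $\dots,\Sigma_2,\Sigma_1,\Sigma_0$ if $b>0$, or of each of $\dots,\Sigma_{-2},\Sigma_{-1}$ if $b<0$; and then
\item one horizontal crossing of each of $\Sigma_0,\Sigma_1,\Sigma_2,\dots$.
\end{itemize}
\end{defn}

The horizontal crossings are those of the empty partition, so a window has $E_k=\dots=E_{l-1}=0$.

Let $(k,l)$ be a window, and let $t$ be an integer, possibly negative, with $l+tN>k$. Put $l'=l+tN$ and $n'=n+tN$. To \emph{stretch by $t$}, add $t|b|$ to the length of each horizontal crossing and $ta$ to the length of each vertical crossing. The new lengths, $(l'-k)/a$ and $(l'-k)/|b|$, are positive. So every finite side still has positive integer length, and placing the two infinite sides on the axes gives the boundary of a partition $\mu$. Figure \ref{fig} shows an example.

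\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55,font=\small]
\foreach \sh/\nn in {0/7,11/13}{
  \begin{scope}[xshift=\sh cm]
  \clip (0,0) rectangle (8,7);
  \foreach \mm in {0,...,4}{
    \fill[black!15] (0,{(6+\mm*\nn)/3})--(0,{(\mm+1)*\nn/3})
      --({(\mm+1)*\nn/2},0)--({(6+\mm*\nn)/2},0)--cycle;}
  \end{scope}}
\draw[gray] (0,0) grid (2,3) (2,0) grid (3,1);
\draw[very thick,->] (0,7)--(0,3) node[left]{$9$}--(2,3) node[above]{$13$}
  --(2,1) node[below left]{$7$}--(3,1) node[right]{$9$}--(3,0) node[below]{$6$}--(8,0);
\begin{scope}[xshift=11cm]
\draw[gray] (0,0) grid (2,5) (2,0) grid (3,3);
\draw[very thick,->] (0,7)--(0,5) node[left]{$15$}--(2,5) node[right]{$19$}
  --(2,3) node[below left]{$13$}--(3,3) node[right]{$15$}--(3,0) node[below]{$6$}--(8,0);
\end{scope}
\end{tikzpicture}
\caption{Stretching the window $(6,7)$ by $t=1$ sends $(3,2,2)\in B^1_{2,3;7}$ to $(3,3,3,2,2)\in B^1_{2,3;13}$. Corners are labeled by their levels.}
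\label{fig}
\end{figure}

\begin{lemma}[Stretching]\label{lem:stretch}
In this situation:
\begin{enumerate}
\item[(a)] $(k,l')$ is a window of $\mu$ modulo $n'$, and stretching it by $-t$ returns $\lambda$;
\item[(b)] the list of columns of $\mu$ modulo $n'$ is that of $\lambda$ modulo $n$, with the $l-k$ zeros $E_k,\dots,E_{l-1}$ replaced by $l'-k$ zeros;
\item[(c)] if $\lambda\in B^r_{a,b;n}$, then $\mu\in B^r_{a,b;n'}$;
\item[(d)] $\beta_{n'}(\mu)=\beta_n(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing the crossings cuts $\partial\lambda$ into \emph{pieces}, some of which may be single points. Consider a piece with $\eta$ horizontal crossings before it and $\nu$ vertical crossings after it. By the definition of a window, $\eta\nu=0$ and the piece lies between $\Sigma_{m-1}$ and $\Sigma_m$, where $m=\eta+\sgn(b)\nu$.

The first coordinate of a point on a boundary path is the total horizontal length before it, and the second is the total vertical length after it. Stretching therefore translates our piece by the integer vector $t(|b|\eta,a\nu)$, whose level is $mtN$. So on the pieces, levels change by the rule
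\begin{equation}\label{eq:rule}
mn+c\longmapsto mn'+c,\qquad l-n\le c\le k.
\end{equation}

(a) Since $l-n=l'-n'$, the rule \eqref{eq:rule} maps the gaps between the old strips onto the gaps between the new ones. The stretched crossings join the translated pieces in the same pattern as before. They are thus the crossings of the new strips, and stretching by $-t$ restores their lengths.

(b) Let $l-n\le c<k$. The points of level $mn+c+\frac12$ lie on pieces, so $h_\mu(mn'+c)=h_\lambda(mn+c)$. The same holds for the empty partition, which stretches to itself. Hence $e_\mu(mn'+c)=e_\lambda(mn+c)$. This says that the first $k$ columns and the last $n-l$ columns are unchanged. The others vanish by (a).

(c) By (b), the nonzero columns stay the same, while $n$ and the column indices change by multiples of $N$. Since $q^N\equiv1\pmod\Phi$, the criterion of Lemma \ref{lem:balance} is unaffected.

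(d) Let $(P,Q)$ be a pair counted by $\beta_n(\lambda)$. Then $P$ lies on a horizontal edge and $Q$ on a later vertical edge. Their levels are congruent, so if one lay in a strip then both would, and a horizontal crossing would precede a vertical one. Hence both lie on pieces. By (a), the same is true of the pairs counted by $\beta_{n'}(\mu)$. Now the translations match the lattice points on the pieces of $\partial\lambda$ with those on the pieces of $\partial\mu$. They preserve order and conditions (I) and (II), and by \eqref{eq:rule} they match congruence modulo $n$ with congruence modulo $n'$.
\end{proof}

\section{Proofs of the theorems}

It remains to find windows. For $b>0$ one fixed window serves for all balanced partitions. For $b<0$ the windows move, and counting their positions produces the polynomial.

\subsection{Proof of Theorem \ref{thm:A}}

\begin{lemma}\label{lem:positive}
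If $b>0$ and $n>rN$, then $(rN,n)$ is a window of every $\lambda\in B^r_{a,b;n}$.
\end{lemma}

\begin{proof}
The $r+1$ boxes $(sb,(r-s)a)$, $0\le s\le r$, all have level $rN$, so one of them is not in $\lambda$. At or directly below its lower left corner there is a lattice point $P$ of $\partial\lambda$. Its level $v$ satisfies $0\le v\le rN$.

Call an edge \emph{exceptional} if it is horizontal and before $P$, or vertical and after $P$. Let $g(x)$ be the number of exceptional edges covering $x$. After $P$, the level travels from $v$ to $+\infty$, rising on horizontal edges and falling on vertical ones. On this part of the path, the horizontal edges covering $x$ therefore outnumber the vertical ones by $\one_{x\ge v}$. Thus $h_\lambda(x)=g(x)+\one_{x\ge v}$, that is,
\[
e_\lambda(x)=\one_{0\le x<v}-g(x).
\]
For $rN\le c<n$, Lemma \ref{lem:balance} now gives $0=E_c(1)=-\sum_m g(mn+c)$. So no exceptional edge meets the strips of $(rN,n)$.

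Consequently, inside the strips the path is vertical before $P$ and horizontal after $P$. On its way from level $+\infty$ to level $v$ it crosses $\dots,\Sigma_1,\Sigma_0$ once each, and on its way back it crosses $\Sigma_0,\Sigma_1,\dots$ once each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Lemma \ref{lem:positive} to $n$ and to $n+N$. By Lemma \ref{lem:stretch}, stretching $(rN,n)$ by $1$ and stretching $(rN,n+N)$ by $-1$ are inverse maps between $B^r_{a,b;n}$ and $B^r_{a,b;n+N}$, and they preserve the Betti statistic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{lemma}\label{lem:negative}
Let $b<0$ and $\lambda\in B^r_{a,b;n}$. The columns of $\lambda$ determine $\lambda$, and at most $rN$ of them are nonzero. If $E_k=\dots=E_{l-1}=0$, then $(k,l)$ is a window.
\end{lemma}

\begin{proof}
The level now increases strictly along the path, from $-\infty$ to $+\infty$. So each integer $x$ is covered by exactly one edge, which is horizontal if $h_\lambda(x)=1$ and vertical if $h_\lambda(x)=0$. Hence $e_\lambda$ determines the path. Where $e_\lambda(x)=0$, the edge is vertical for $x<0$ and horizontal for $x\ge0$, which proves the last assertion.

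We also see that $e_\lambda(mn+c)$ is $\le0$ for $m<0$ and $\ge0$ for $m\ge0$. The coefficients of $E_c$ sum to zero, so if $E_c\ne0$ then one of them is negative, and
\[
-F_c(1)=E_c'(1)=\sum_m m\,e_\lambda(mn+c)\ge1.
\]
On the other hand, setting $q=1$ in \eqref{eq:balance} gives $-\sum_cF_c(1)=-rab=rN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider all pairs $(n,\lambda)$ with $n\ge1$ and $\lambda\in B^r_{a,b;n}$. Call a pair \emph{reduced} if every maximal run of zeros in its list of columns has length at most $N$. If a reduced pair $(n_0,\lambda_0)$ has $s$ such runs, Lemma \ref{lem:negative} gives
\[
s\le rN+1\qquad\text{and}\qquad n_0\le rN+sN.
\]
In particular there are finitely many reduced pairs.

By Lemmas \ref{lem:stretch} and \ref{lem:negative}, the length of any run can be changed by any multiple of $N$ that leaves it positive. This preserves balance and the Betti statistic, and a pair is determined by its list of columns. Hence every pair arises exactly once by choosing a reduced pair and lengthening its $s$ runs by $t_1N,\dots,t_sN$, with all $t_i\ge0$, and every such choice gives a pair.

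Fix $n>rN$. A reduced pair contributes to $B^r_{a,b;n}$ only if $s\ge1$ and $t=(n-n_0)/N$ is an integer. It then contributes one partition with statistic $\beta_{n_0}(\lambda_0)$ for each solution of $t_1+\dots+t_s=t$. Our bounds give $t>-s$, and in this range the number of solutions is the polynomial $\binom{t+s-1}{s-1}=(t+1)\cdots(t+s-1)/(s-1)!$, which vanishes for $-s<t<0$. Therefore
\[
\sum_{\lambda\in B^r_{a,b;n}}z^{\beta_n(\lambda)}
=\sum_{\substack{(n_0,\lambda_0)\text{ reduced},\ s\ge1\\ n_0\equiv n\ (\mathrm{mod}\ N)}}
\binom{(n-n_0)/N+s-1}{s-1}\,z^{\beta_{n_0}(\lambda_0)}.
\]
On each residue class modulo $N$, the right side is a fixed finite sum of polynomials in $n$.
\end{proof}

\begin{thebibliography}{GZLMH10}

\bibitem[BB73]{BB1}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[BB76]{BB2}
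A.~Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{24} (1976), 667--674.

\bibitem[BBS13]{BBS}
K.~Behrend, J.~Bryan, and B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013), 111--160.

\bibitem[BZ23]{BZ}
D.~Bejleri and G.~Zaimi, \emph{The topology of equivariant Hilbert schemes}, Res. Math. Sci. \textbf{10} (2023), no.~3, Paper No.~28; arXiv:1512.05774.

\bibitem[ES87]{ES}
G.~Ellingsrud and S.~A. Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. \textbf{87} (1987), 343--352.

\bibitem[Fog68]{F}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[GZLMH10]{GZLMH}
S.~M. Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez, \emph{On generating series of classes of equivariant Hilbert schemes of fat points}, Mosc. Math. J. \textbf{10} (2010), 593--602.

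\bibitem[Hai98]{H}
M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem[JK81]{JK}
G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[LW09]{LW}
N.~A. Loehr and G.~S. Warrington, \emph{A continuous family of partition statistics equidistributed with length}, J. Combin. Theory Ser. A \textbf{116} (2009), 379--403.

\bibitem[Vid23]{V}
E.~Vidalis, \emph{A combinatorial proof of Buryak--Feigin--Nakajima}, Electron. J. Combin. \textbf{30} (2023), no.~3, Paper No.~3.28.

\end{thebibliography}

\end{document}
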